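\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{\bf Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bn}{\mathbf n}
\newcommand{\Nil}{\widetilde{\mathrm{Nil}}_0}
\newcommand{\inte}{\operatorname{int}}

\title{Persistence of normally expanded $(c)$-regular stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Bekka $(c)$-regular stratification which is $s$ times normally expanded by an endomorphism is $C^s$-persistent, for every $s\ge1$. Bekka's condition is needed only along a sequence of levels of the control function, and this weaker condition passes to the perturbed stratification. The full condition does not: using Whitehead torsion, we construct a normally expanded $(c)$-regular stratification whose continuation is not $(c)$-regular. This answers a question of P.~Berger.
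\end{abstract}

\section*{Introduction}

Let $M$ be a smooth Riemannian manifold and $s\ge1$ an integer. A \emph{$C^s$ stratification} of a locally compact set $N\subset M$ is a locally finite partition $\Sigma$ of $N$ into $C^s$ submanifolds such that, if a stratum $X$ meets the closure of another stratum $Y$, then $X\subset\overline Y$ and $\dim X<\dim Y$. We write $T_x$ for the tangent space at $x$ of the stratum of $x$. For subspaces of $TM$, the notation $\liminf E_i\supset E$ means that every vector of $E$ is a limit of vectors $v_i\in E_i$. The stratification is \emph{$(a)$-regular} if $\liminf T_{y_i}\supset T_x$ whenever $y_i\to x$ in $N$.

Let $\rho\ge0$ be a function whose zeros are the points of its domain lying in a stratum $X$. We say that $\rho$ satisfies \emph{Thom's condition} on a set $S\subset N\setminus X$ if $d\rho|T_y\ne0$ for all $y\in S$, and if
\[\liminf\,(T_{y_i}\cap\ker d\rho)\supset T_x\]
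whenever $y_i\in S$ tends to a zero $x$ of $\rho$.
\begin{itemize}
\item $\Sigma$ is \emph{$(c)$-regular} \cite{Bek} if every stratum $X$ has a neighbourhood $O$ in $M$ carrying such a function of class $C^1$, which satisfies Thom's condition on $O\cap N\setminus X$.
\item We call $\Sigma$ \emph{weakly $(c)$-regular} if it is $(a)$-regular and every compact subset of a stratum $X$ has a neighbourhood in $N$ carrying a continuous such function $\rho$ with two properties. Off $X$, it is locally the restriction of a $C^1$ function on $M$. It satisfies Thom's condition on $\bigcup_i\rho^{-1}(r_i)$ for some sequence of positive numbers $r_i\to0$.
\end{itemize}
Submanifolds with corners define Whitney stratifications, Whitney stratifications are $(c)$-regular \cite{Bek}, and $(c)$-regular ones are weakly $(c)$-regular.

An \emph{endomorphism} is a $C^s$ map $f:M\to M$, possibly singular. Maps are given the compact-open $C^s$ topology. The map $f$ \emph{preserves} $\Sigma$ if $f(X)\subset X$ for all strata. It \emph{$s$ times normally expands} $\Sigma$ if moreover each stratum $X$ has a constant $\lambda>1$ and a continuous function $C>0$ such that
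\[\|(Tf^nu)^\perp\|\ge C(x)\lambda^n\max(1,\|Tf^nv\|^s)\qquad(n\ge0)\]
for all $x\in X$ and all unit vectors $u\perp T_x$ and $v\in T_x$. Here $\perp$ denotes the component normal to $X$.

The stratification is \emph{$C^s$-persistent} if every $g$ near $f$ preserves a stratification $h(\Sigma)$, called a \emph{continuation}. Here $h:N\to M$ is a topological embedding and a $C^s$ embedding on each stratum. As $g\to f$, it must tend to the inclusion uniformly, and in the $C^s$ topology on compact subsets of strata.

Berger \cite{B2} proved that normally expanded submanifolds with corners persist as $(a)$-regular stratifications. He asked whether every normally expanded $(c)$-regular stratification persists as a $(c)$-regular stratification. Our two theorems show that it always persists, but that it may lose its $(c)$-regularity.

\begin{thm}\label{main}
Let $\Sigma$ be a weakly $(c)$-regular $C^s$ stratification of $N$, preserved and $s$ times normally expanded by a $C^s$ endomorphism $f$. Let $N'$ be a relatively compact open subset of $N$ with $f(\overline{N'})\subset N'$. Then $\Sigma_{|N'}$ is $C^s$-persistent, with continuations which are again weakly $(c)$-regular and $s$ times normally expanded.
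\end{thm}

\begin{thm}\label{counter}
There exist a $C^\infty$ diffeomorphism $f$, a $(c)$-regular stratification $\Sigma$ with two $C^\infty$ strata which $f$ preserves and once normally expands, a set $N'$ as above, and diffeomorphisms $g_\varepsilon\to f$ in the $C^\infty$ topology, with the following property. For $\varepsilon>0$ small and $h$ in a fixed $C^0$ neighbourhood of the inclusion, no stratification $h(\Sigma_{|N'})$ preserved by $g_\varepsilon$ is $(c)$-regular.
\end{thm}

\begin{rem}
The main theorem of \cite{B2} is the case of Theorem \ref{main} where $N$ is a submanifold with corners. There the continuation need not satisfy the hypothesis again; here it does. If $N$ is compact one may take $N'=N$. Some hypothesis is necessary, since \cite{B1} contains a normally expanded stratification which is not persistent.
\end{rem}

\begin{rem}
The proof in \cite{B2} builds an invariant trellis of laminations and applies the persistence theorem of \cite{B1}. We use \cite{B1} only for a single manifold. We borrow the cone and filtration arguments of these two papers. The embedding $h$ comes from a stratified vector field, as in the isotopy theorems of Thom, Mather and Bekka.
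\end{rem}

Section 1 recalls the case of one manifold. Section 2 presents the example of Theorem \ref{counter}. Section 3, which does not depend on it, proves Theorem \ref{main}. Section 4 lists what remains open.

\section{Dynamics near a normally expanded submanifold}

Let $X$ be a $C^s$ submanifold of dimension $k$, preserved and $s$ times normally expanded by $f$. Let $K\subset X$ be compact with $f(K)\subset\inte_XK$. Let $P$ be a relatively compact open neighbourhood of $K$ in $X$ with $f(\overline P)\subset K$.

We use the following known result (\cite{B1}; for diffeomorphisms see \cite{HPS}). For $g$ near $f$ there is a $C^s$ embedding of a neighbourhood of $\overline P$, tending to the inclusion as $g\to f$, such that the image $P^g$ of $P$ satisfies $g(P^g)\subset P^g$. We take $P^f=P$.

\begin{lemm}\label{local}
There are an integer $\ell$ and an open set $\cC$ of $k$-planes of $TM$, containing $T_xX$ for all $x\in K$, such that for $\eta$ small and $g$ near $f$, the manifold $P^g$ is $s$ times normally expanded and the following hold.
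\begin{enumerate}[(i)]
\item If $d(y,K)\le\eta$, then $d(g^\ell y,P^g)\ge2d(y,P^g)$. A point whose orbit stays within $\eta$ of $K$ lies in $P^g$.
\item If $y,\dots,g^ny$ are within $\eta$ of $K$ and $\Pi\in\cC$ is a plane at $g^ny$, then $(T_yg^n)^{-1}\Pi$ has dimension $k$.
\item If in (ii) $y\to x$ and $n\to\infty$, these preimages tend to $T_xP^g$. If at the same time $g\to f$, they tend to $T_xX$.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $\ell$ so that along $\overline P$ the map $Tf^\ell$ expands the normal bundle by at least $4\max(1,\|Tf^\ell|TX\|^s)$. The same holds for $g^\ell$ and $P^g$ with $3$ in place of $4$, which gives the normal expansion. A first order expansion at a point of $P^g$ nearest to $y$ gives the inequality in (i). An orbit which stays near $K$ therefore lies in $\overline{P^g}$, away from its boundary. This proves (i).

Extend the splitting $TX\oplus TX^\perp$ continuously near $K$, write vectors as $(a,b)$, and call $\{|b|\le\alpha|a|\}$ the $\alpha$-cone. Fix $\alpha$ small. Along $K$ the map $Tf^\ell$ is block triangular, and the preimage of the $\alpha$-cone lies in the $\alpha/3$-cone. By compactness, near $K$ its preimage under $Tg^\ell$ lies in the $\alpha/2$-cone. Take $\cC$ so small that the preimages of its planes under $Tg^j$, $0\le j<\ell$, lie in the $\alpha$-cone. The subspace in (ii) then lies in the $\alpha$-cone and has dimension at least $k$. This proves (ii).

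In (iii), let $g$ denote the limit map and let $v$ belong to a limit plane. Then $x\in P^g$ by (i), and all the $Tg^{\ell j}v$ lie in the $\alpha/2$-cone. Write $v=v'+w$ with $v'\in T_xP^g$ and $w=(0,b)$. If $w\ne0$, its iterates stay outside the $\alpha$-cone and dominate those of $v'$. This is a contradiction, so $v\in T_xP^g$.
\end{proof}

\section{Example of a normally expanded stratification which loses its $(c)$-regularity}

The large stratum will be an infinite pile of bundles of $h$-cobordisms over a torus, shrinking onto that torus. The levels of a control function have to absorb the torsions of these $h$-cobordisms. They can do so when the pile shrinks fast. The perturbation makes it shrink slowly, and then the curvature of the bundle prevents it. The model for this obstruction is Farrell's fibering obstruction \cite{Fa}. The passage to finite covers is borrowed from Farrell and Hsiang \cite{FH}.

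\subsection{Reminders on Whitehead torsion}

We use the $s$-cobordism theorem and the realisation, sum and duality theorems for torsion \cite{Mi}. In particular, $h$-cobordisms of dimension at least $6$ are invertible.

Let $R=\Z[C_4]$, where $C_4$ is cyclic of order $4$. Let
\[\nu:K_1(R[z,z^{-1}])\to K_0(R)\oplus\Nil(R)\to\Nil(R)\]
be the boundary map of the localisation of $R[z]$ at $z$, followed by the projection. We need three known facts.
\begin{enumerate}[(K1)]
\item $\Nil(R)\cong NK_1(R)$ is a nonzero torsion group \cite{We}. We fix a nilpotent matrix $\bn$ over $R$ with $[\bn]\ne0$, and let $\kappa$ be the order of $[\bn]$.
\item The map $\nu$ vanishes on the image of $K_1(R[z])$ and on the image $K_1(R)\oplus K_0(R)$ of the assembly map, and $\nu[1-z^{-1}\bn]=[\bn]$. If $C$ is a finite based free $R[z]$-complex with $C[z^{-1}]$ acyclic, then $\nu$ sends the torsion of $C[z^{-1}]$, up to sign, to the class of the $R$-complex $C$ with the endomorphism $z$. See \cite[Ch.~XII]{Bass} and \cite{Ra}.
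\item There is $\epsilon_0>0$ with the following property. Place the $R$-basis of a finitely generated free $R[\Z^3]$-module equivariantly in $\R^3$. If an automorphism and its inverse only connect basis elements at distance at most $\epsilon_0$, its class lies in the image of the assembly map. This is the algebraic thin $h$-cobordism theorem \cite[\S2]{Ba}.
\end{enumerate}
The class in (K2) vanishes if $z$ is null-homotopic as an $R$-linear endomorphism of $C$. Indeed, $C$ is equivalent to the cone of $z\otimes1-1\otimes z$ on $R[z]\otimes_RC$, hence to the cone of $z\otimes 1$.

Put $H=\wedge^2\Z^3\cong\Z^3$ and $H_\R=H\otimes\R$. Given a primitive $\gamma\in H$ and a prime $p$, the subgroup $\Gamma=\Z\gamma+pH$ has index $p^2$. Given also a homomorphism $\chi:\Gamma\to\Z$ with $\chi(\gamma)=1$, define
\[\nu_{p,\chi}:\mathrm{Wh}(C_4\times H)\to\Nil(R)\]
by restricting scalars to $R[\Gamma]$, pushing forward by $\chi$, and applying $\nu$. For $\gamma'\in H$, written multiplicatively in $R[H]$, put
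\[\beta(\gamma')=[1-\gamma'^{-1}\bn]+[1-\gamma'\bn^*],\]
where $\bn^*$ is the conjugate transpose.

\begin{lemm}\label{nil}
\begin{enumerate}[(a)]
\item Let $\sigma\in\mathrm{Wh}(C_4\times H)$. If $|\gamma|$ is large, then $\nu_{p,\chi}(\sigma)=0$ for all large $p$ and all $\chi$.
\item $\nu_{p,\chi}(\beta(\gamma))=p^2[\bn]$. If $\gamma'$ is not proportional to $\gamma$, then $\nu_{p,\chi}(\beta(\gamma'))=0$ for all large $p$ and all $\chi$.
\item Let $(U,L)$ be a finite simplicial pair with $\pi_1U=C_4\times H$. Let $\tilde q:\tilde U\to H_\R$ be a continuous equivariant map on the universal cover, and $\varphi$ a linear form on $H_\R$. Suppose that $U$ has a strong deformation retraction onto $L$ whose lift changes $\varphi\circ\tilde q$ by less than $|\varphi(\gamma)|/4$. Then for every large $p$ there is $\chi$ with $\nu_{p,\chi}(\tau(U,L))=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
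(a) A matrix representing $\sigma$ and its inverse involve finitely many elements of $H$. For $p$ large, the nonzero vectors of $\Gamma$ have length at least $|\gamma|$. A reduced basis gives a linear isomorphism $(H_\R,\Gamma)\to(\R^3,\Z^3)$ of norm $O(1/|\gamma|)$. By (K3), the restriction of $\sigma$ lies in the image of the assembly map. By naturality so does its image under $\chi$, which is therefore killed by $\nu$.

(b) The restriction of $\beta(\gamma)$ is $p^2\beta(\gamma)$, and (K2) applies. For $p$ large, $\gamma'$ has order $p$ in $H/\Gamma$. The restriction of $1-\gamma'^{-1}\bn$ is then a sum of $p$ cyclic blocks, each equivalent to $1-\gamma'^{-p}\bn^p=1$. The same holds for the other term.

(c) Complete $\gamma$ to a basis $\gamma,e_2,e_3$ of $H$. Let $\chi(pe_i)$ be an integer nearest to $p\varphi(e_i)/\varphi(\gamma)$. The linear extension of $\chi$ tends to $\varphi/\varphi(\gamma)$ as $p\to\infty$. The retraction changes $\tilde q$ by a bounded amount, so for $p$ large it changes $\chi\circ\tilde q$ by less than $1/3$.

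Subdivide $U$ finely. In $\tilde U/\ker\chi$, let $U^+$ be the union of the simplices contained in $\{\chi\tilde q\ge0\}$, and let $L^+$ be its part over $L$. Then $C=C_*(U^+,L^+)$ is a finite free $R[z]$-complex, with $z$ acting as $\gamma$. The torsion of $C[z^{-1}]$ is the image of $\tau(U,L)$ under restriction and $\chi$. The lifted retraction moves $zU^+$ into $L^+$ without leaving $U^+$, and it fixes $zL^+$. So $z$ is null-homotopic on $C$ over $R$, and (K2) concludes.
\end{proof}

\subsection{Construction of the strata}

Let $X=\R^3/\Z^3$. Take $B\in SL_3(\Z)$ with two non-real eigenvalues of modulus $\mu>1$, for instance the inverse of the companion matrix of $t^3-t-1$. Then $\|B^n\|=O(\mu^n)$. The automorphism $A=\wedge^2B$ of $H$ has the eigenvalue $\mu^2$. Fix a linear form $\varphi$ with $\varphi\circ A=\mu^2\varphi$ and a primitive $\gamma_0\in H$ with $\varphi(\gamma_0)\neq0$. The vectors $\gamma_i=A^{-i}\gamma_0$ are primitive and the numbers $|\varphi(\gamma_i)|$ are distinct. So no two of these vectors are proportional, and $|\gamma_i|\to\infty$.

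We use a nilmanifold of Borel--Smale type. Give $\R^3\times H_\R$ the group law
\[(v,a)(v',a')=(v+v',\,a+a'+\kappa\, v\wedge v'),\]
and let $E$ be its left quotient by $\Z^3\times H$. This is a principal bundle over $X$ with group $T=H_\R/H$, and its Euler class is divisible by $\kappa$. The pair $(B,A)$ induces a diffeomorphism $\hat B$ of $E$. The form $\omega=da-\kappa\,v\wedge dv$ descends to $E$, and $\hat B^*\omega=A\omega$.

Put $L_0=(S^3/C_4)\times S^2$ and $L=T\times L_0$. Thus $\dim L=8$ and $\pi_1L=C_4\times H$.

\begin{lemm}
The bundle $E\times L_0\to X$ is one end of a bundle of $h$-cobordisms $(W,L)$ with torsion $[1-\gamma_0^{-1}\bn]$.
\end{lemm}

\begin{proof}
Let $\cH$ be the classifying space for bundles of $h$-cobordisms on $T\times(S^3/C_4)\times D^2$, trivialised along the boundary (see \cite{Wa}). Juxtaposition over disjoint discs of $D^2$ makes $\cH$ a homotopy associative and commutative $H$-space, with $\pi_0\cH=\mathrm{Wh}(C_4\times H)$. So the free homotopy classes of loops in $\cH$ form the group $\pi_0\cH\times\pi_1\cH$.

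A loop $l$ in $T$ and a point $W$ of $\cH$ give a loop $l\cdot W$ in $\cH$, by translating the parametrisation of the base. Since $T$ does not act on $D^2$, the map $W\mapsto[l\cdot W]$ is additive. Let $W$ have the stated torsion, which is killed by $\kappa$. Then $\kappa$ kills the $\pi_1$-component of $[l\cdot W]$, so $l^\kappa\cdot W$ is null-homotopic. Extend $W$ trivially to an $h$-cobordism on $L$. We have shown that every loop of translations of $L$ of the form $l^\kappa$ extends to a loop of diffeomorphisms of $W$.

The $3$-skeleton of $BT=(\mathbb{CP}^\infty)^3$ is $S^2\vee S^2\vee S^2$. Since $\dim X=3$ and the Euler class is divisible by $\kappa$, the bundle $E$ is pulled back from a bundle over this wedge whose clutching loops have the form $l^\kappa$. Extend these loops to $W$ and pull back.
\end{proof}

Let $\pi_D:D\to X$ be the double of this bundle along its other end. Both boundary components $\partial_\pm D$ are copies of $E\times L_0$. By the sum and duality formulas, the fibre of $D$ has torsion $\beta(\gamma_0)$. A fibrewise retraction gives a smooth map $q_D:D\to E$ over $X$, equal to the projection on collars of $\partial_\pm D$.

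Let $Y$ be the union of the blocks $D\times\{n\}$, $n\in\Z$, where $\partial_-D\times\{n\}$ is glued to $\partial_+D\times\{n+1\}$ by $\hat B\times\mathrm{id}$. Define
\[F(y,n)=(y,n-1),\qquad\pi(y,n)=B^{-n}\pi_D(y),\qquad q(y,n)=\hat B^{-n}q_D(y).\]
Then $\pi F=B\pi$ and $qF=\hat Bq$, and $Y/F$ is a closed manifold. Choose a smooth \emph{depth} function $b:Y\to\R$ with $b\circ F=b-1$, such that $b^{-1}[n,n+1]$ is the $n$-th block and $b$ is a fibrewise collar coordinate near its integer levels. Give $Y$ an $F$-invariant metric $|\cdot|$.

The $1$-form $\theta=\varphi\circ q^*\omega$ satisfies $F^*\theta=\mu^2\theta$. Hence, by this and the formula for $\omega$,
\begin{equation}\label{theta}
|\theta|\le C\mu^{-2b},\qquad d\theta=\pi^*(\text{a nonzero constant $2$-form}).
\end{equation}
Let $\iota:Y\to Y/F\hookrightarrow S^{a-1}\subset\R^a$ come from an embedding of $Y/F$ in a sphere. For a large $\Lambda$, we embed $Y$ in $M=X\times\R^a\times\R^a$ by
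\[y\mapsto\big(\pi(y),\Lambda^{-b(y)}\iota(y),0\big).\]
We identify $X$ with $X\times\{(0,0)\}$. Then $\{X,Y\}$ is a stratification.

\subsection{The stratification is $(c)$-regular for $\Lambda$ large}

We carry out Stallings' infinite process \cite{St} with bounds on the derivatives. Fix a small $\delta>0$.

\begin{lemm}
There is a diffeomorphism $S$ of $Y$ with $\pi S=\pi$ and $S\{b\ge0\}\subset\{b>2\}$, which is isotopic to the identity with support in $\{-\delta<b<2+\delta\}$.
\end{lemm}

\begin{proof}
Cover $X$ by $r$ small balls and put $\delta'=\delta/r$. For the $i$-th ball, put $a_i=-(i-1)\delta'$ and $a_i'=2+(r-i)\delta'$. In a fibre, $\{a_i\le b\le a_i'\}$ is an $h$-cobordism. Its inverse embeds in the collar $\{a_i'\le b<a_i'+\delta'\}$, and the union of the two is a product. Sliding along this product gives an isotopy, supported in $\{a_i-\delta'<b<a_i'+\delta'\}$, which takes $\{b\ge a_i\}$ into $\{b>a_i'\}$.

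Using a local trivialisation which preserves $b$ on the collars, perform this isotopy over the $i$-th ball and cut it off just outside. Compose the resulting diffeomorphisms in the order $i=1,\dots,r$. Before step $i$, the image of $\{b\ge0\}$ lies in $\{b\ge a_i\}$. After step $i$, nothing moves in $\{b>a_i'\}$.
\end{proof}

Put $S_n=F^{-2n}SF^{2n}$ and $G_n=S_{n-1}\circ\dots\circ S_0$, with $G_0=\mathrm{id}$. Then $G_n$ is the identity on $\{b\le-\delta\}$, and
\[G_n\{b\ge0\}\subset\{b\ge2n\},\qquad G_n\{b\le1\}\subset\{b\le2n+1\}.\]
Let $c$ be a diffeomorphism with $\pi c=\pi$, supported in $\{|b|<4\delta\}$, which adds $2\delta$ to $b$ near the level $-2\delta$. Put
\[\Psi_n=G_n\,c\,G_n^{-1}G_{n+1},\qquad J=\{-2\delta\le b\le0\}.\]
Near $\{b=-2\delta\}$ we have $\Psi_n=G_nc$, and near $\{b=0\}$ we have $\Psi_n=G_{n+1}$. So $\Psi_n(J)$ is the region between $G_n\{b=0\}$ and $G_{n+1}\{b=0\}$, and it lies in $\{2n\le b\le 2n+3\}$. These regions tile $\{b\ge0\}$. On $\Psi_n(J)$ put
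\[t=n+1+\frac{b\circ\Psi_n^{-1}}{2\delta}.\]
On both sides of $G_n\{b=0\}$ this equals $n+b\circ G_n^{-1}/2\delta$. Hence $t$ is a smooth submersion, which tends to $\infty$ at $X$.

At each point of $J$, a unit vector of $TX$ has a lift of bounded norm tangent to the level of $b$. Its image under $\Psi_n$ is a lift tangent to the level of $t$. This image has norm $O(K^{3n+2})$, where $K$ bounds the derivatives of $S^{\pm1}$ and $c$ and does not depend on $\Lambda$. In $M$, its component normal to $X$ is therefore $O(\Lambda^{-2n}K^{3n})$.

Fix $\Lambda>\mu^2$ with $\Lambda^2>K^3$. Then $e^{-t}$ satisfies Thom's condition on $Y$ near $X$. Extend it to a positive smooth function on a punctured neighbourhood of $X$ in $M$, tending to $0$ at $X$. Compose it with a function which has positive derivative on $(0,\infty)$ and is flat enough at $0$. The result is $C^1$ across $X$ and has the same levels. So $\{X,Y\}$ is $(c)$-regular.

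\subsection{The dynamics and its perturbation}

Fix $\lambda$ with $\mu<\lambda<\mu^2$, and let $f_0(x,u,v)=(Bx,\Lambda u,\lambda v)$. This diffeomorphism once normally expands $X$ and restricts to $F$ on $Y$. Extend $S$ to a diffeomorphism $\psi$ of $M$ with compact support in $\{u\ne0\}$. Let $\psi'$ be another diffeomorphism with compact support in $\{u\ne0\}$, which fixes $Y$ pointwise and multiplies the normal vectors along $\{1\le b\le4\}$ by a large constant. Put
\[f=\psi'\psi f_0,\qquad N=X\cup\{b>1\},\qquad N'=X\cup\{b>3/2\}.\]
On $Y$ we have $f=SF$, so $f(\overline N)\subset X\cup\{b>2\}$. Every orbit of $N\setminus X$ enters $\{1\le b\le4\}$ and stays there. Hence $f$ once normally expands $\Sigma=\{X,N\setminus X\}$.

Let $\Lambda^\alpha=\lambda$, and let
\[\Theta_\varepsilon(x,u,v)=(x,u,v+\varepsilon|u|^{\alpha-1}u).\]
This homeomorphism is smooth on $\{u\ne0\}$ and commutes with $f_0$. Hence
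\[g_\varepsilon=\Theta_\varepsilon f\Theta_\varepsilon^{-1}=(\Theta_\varepsilon\psi'\psi\Theta_\varepsilon^{-1})f_0\]
is a smooth diffeomorphism, and $g_\varepsilon\to f$ in the $C^\infty$ topology.

Suppose that $g_\varepsilon$ preserves $h(\Sigma_{|N'})$, with $h$ near the inclusion. We check that this stratification coincides near $X$ with $\{X,\Theta_\varepsilon Y\}$. The map $h'=\Theta_\varepsilon^{-1}h$ is near the inclusion, and $f$ preserves $h'(\Sigma_{|N'})$. An $f$-orbit which stays near $X$ lies in $X$, so $h'(X)=X$ by invariance of domain. Any other $f$-orbit which stays near $\overline{N'}$ eventually stays near $\{1\le b\le4\}$. By Lemma \ref{local}(i) it meets $Y$, and so it lies in $Y$. Thus $h'(N'\setminus X)$ is an open subset of $Y$. Its trace on the connected set $\{b>2\}$ is nonempty. This trace is also closed, being the trace of the compact set $h'(X\cup\{b\ge7/4\})$. So $h'(N')$ contains $\{b>2\}$, as required.

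\subsection{The continuation is not $(c)$-regular (proof of Theorem \ref{counter})}

Fix $\varepsilon>0$ and suppose that $\{X,\Theta_\varepsilon Y\}$ is $(c)$-regular. We view its control function $\rho$ as a function on $Y$, defined for $b$ large.

The last coordinate of $\Theta_\varepsilon|Y$ is $\varepsilon\lambda^{-b}\iota$, and $\iota$ is an immersion into a sphere. So a vector $\xi\in TY$ whose image in $TM$ is bounded has $|\xi|=O(\lambda^b)$. By Thom's condition, for $b$ large every unit vector of $TX$ has a lift $\xi$ with
\begin{equation}\label{lift}
d\rho(\xi)=0,\qquad|\xi|<C\lambda^b .
\end{equation}
In particular $(\pi,\rho)$ is a submersion. These properties survive a fine $C^1$ approximation, so we may assume $\rho$ smooth on $Y$.

Let $V=\pi^{-1}(0)$ and $L^n=V\cap\{b=n\}$. For $n\ge0$ and $r$ small depending on $n$, put
\[Y_n=\{b\ge n\}\setminus\{\rho<r\},\qquad U_n=V\cap Y_n.\]
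These are compact manifolds with boundary. By Ehresmann's theorem, $V\cap\{\rho\le r\}$ is a product over $(0,r]$. So the inclusions of both $U_n$ and $L^n$ in $V\cap\{b\ge n\}$ are homotopy equivalences. The torsion $\tau_n=\tau(U_n,L^n)$ is thus defined, and it does not depend on $r$. The $i$-th block of $V$ has torsion $\beta(\gamma_i)$, since $F^i$ carries it to the $0$-th block and acts on $H$ by $A^i$. Therefore
\begin{equation}\label{sum}
\tau_0-\tau_n=\beta(\gamma_0)+\dots+\beta(\gamma_{n-1}).
\end{equation}
The map $q:V\to T$ lifts to $\tilde q:\tilde V\to H_\R$, and $\theta|V$ lifts to $d(\varphi\tilde q)$.

\begin{lemm}\label{retract}
For $n$ large, $U_n$ has a strong deformation retraction onto $L^n$ whose lift changes $\varphi\tilde q$ by at most $4\epsilon_n$, where $\epsilon_n=C(\lambda/\mu^2)^n$.
\end{lemm}

\begin{proof}
Take constant vector fields $v_1,v_2$ on $X$ on which the $2$-form of \eqref{theta} has the value $1$. An $F$-invariant connection for $\pi$, tangent to the integer levels of $b$, lifts them to fields of norm $O(\mu^b)$. Near $\{\rho=r\}$ we use instead lifts satisfying \eqref{lift}. A partition of unity gives lifts $\xi_1,\xi_2$ on $Y_n$, tangent to its boundary. By \eqref{theta} they satisfy $|\theta(\xi_i)|\le\epsilon_n$, with $C$ independent of $n$ and $r$.

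For $\sigma\in[-1,1]$, follow $\xi_1,\xi_2,\xi_1,\xi_2$ for the times $\sigma,1,-\sigma,-1$. This gives diffeomorphisms $H_\sigma$ of $(U_n,L^n)$ with $H_0=\mathrm{id}$. Lift this isotopy to the universal cover. Apply Stokes' formula to the family of lifted rectangles issued from a point $y$. Up to changing the sign of $\sigma$, it gives
\[|\varphi\tilde q(H_\sigma y)-\varphi\tilde q(y)-\sigma|\le4\epsilon_n .\]

Let $r_u$, $u\in[0,1]$, be any strong deformation retraction of $U_n$ onto $L^n$. Let $e(u,y)$ be the change of $\varphi\tilde q$ from $y$ to $r_uy$ along its lift. Let $\sigma(u,y)$ be the point of $[-1,1]$ nearest to $-e(u,y)$. Then $H_{\sigma(u,y)}(r_uy)$ is again a strong deformation retraction, because $\sigma=0$ when $u=0$ or $y\in L^n$. For it, the change is at most $\max(|e|-1,0)+4\epsilon_n$. If $4\epsilon_n<1$, finitely many repetitions give the lemma.
\end{proof}

Choose $j$ so large that Lemma \ref{nil}(a) applies to $\tau_0$ with $\gamma=\gamma_j$. Next choose $n>j$ large, with $4\epsilon_n<|\varphi(\gamma_j)|/4$. By Lemmas \ref{retract} and \ref{nil}(c), for every large prime $p$ there is $\chi$ such that $\nu_{p,\chi}$ kills both $\tau_0$ and $\tau_n$. By \eqref{sum} and Lemma \ref{nil}(b), we get $p^2[\bn]=0$. This is false for $p>\kappa$, and Theorem \ref{counter} is proved. \qed

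\section{Proof of the main result (Theorem \ref{main})}

Fix a compact neighbourhood $Q$ of $\overline{N'}$ in $N$ with $f(Q)\subset N'$. After shrinking $N$ around $Q$, there are finitely many strata. Let $d$ be their largest dimension, let $X_k$ be the union of those of dimension $k$, and put $N_k=\bigcup_{j\le k}X_j$. Each stratum is open and closed in some $X_k$, and $N_k$ is closed in $N$.

We first stratify the set of points whose perturbed orbit stays near $Q$. We then do this for a one-parameter family of maps and integrate a vector field.

\subsection{A filtration and cut-off functions}

\begin{lemm}
There are compact sets $Q=C_0\supset\dots\supset C_{d+1}=\emptyset$ such that $C_k\cap N_{k-1}=\emptyset$, $f(C_k)\subset\inte_NC_k$, and every orbit of $Q\setminus N_{k-1}$ enters $C_k$.
\end{lemm}

\begin{proof}
Suppose $C_k$ is built, and put $K_k=C_k\cap X_k$. If $K_k$ is empty, take $C_{k+1}=C_k$. Otherwise apply Lemma \ref{local} to $K_k$, which gives $P_k$, $\cC_k$, $\ell$ and $\eta$. Put $u=d(\cdot,P_k)$ and $w=\sum_{i<\ell}u\circ f^i$.

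On $C_k$, the function $w$ vanishes exactly on $K_k$. At the other points of $C_k$ within $\eta$ of $K_k$ we have $w\circ f-w=u\circ f^\ell-u>0$. On the compact set $\{y\in C_k:d(y,K_k)\ge\eta\}$ we have $w\circ f>a$ for some $a>0$. Every orbit of $C_k\setminus K_k$ meets this set, by Lemma \ref{local}(i). So $C_{k+1}=C_k\cap\{w\ge a\}$ works.
\end{proof}

Choose open sets $V_0\supset\dots\supset V_{d+1}=\emptyset$ of $M$ with
\[f(C_k)\subset V_k,\qquad\overline V_k\cap Q\subset\inte_NC_k,\qquad\overline V_{k+1}\cap\overline P_k=\emptyset.\]
By $(a)$-regularity we can fix $\eta$ so small that Lemma \ref{local} holds for all $k$, and that $T_z$ contains a plane of $\cC_k$ whenever $z\in Q$ and $d(z,K_k)\le\eta$. The set
\[F_k=C_{k+1}\cup\bigcup_{n\ge0}f^n\{y\in C_k:d(y,K_k)\ge\eta\}\]
is disjoint from $K_k$. It is compact, since all but finitely many terms of the union lie in $C_{k+1}$.

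We now use weak $(c)$-regularity, separately on each stratum which meets $K_k$. Let $\rho$ be the function it provides. Let $B_k$ be a compact neighbourhood of $K_k$ in $C_k$, contained in the domain of $\rho$ and disjoint from $F_k$. Take $r=r_i$ small, then $r'>0$ small, and put $Z_k=B_k\cap\{|\rho-r|\le r'\}$. This compact set avoids $K_k$ and the frontier of $B_k$ in $C_k$. Moreover,
\begin{equation}\label{zone}
d\rho|T_z\ne0\quad\text{and}\quad T_z\cap\ker d\rho\text{ contains a plane of }\cC_k\qquad(z\in Z_k).
\end{equation}
Indeed, \eqref{zone} holds on the level $r$ by Thom's condition, and it is an open condition by $(a)$-regularity.

Extend $\rho$ to a $C^1$ function near $Z_k$ in $M$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ below $r-r'/2$ and to $0$ above $r+r'/2$, with $\chi'<0$ in between. Then $\chi\circ\rho$ extends to a $C^1$ function $\sigma_k$ on a neighbourhood of $C_k$ in $M$. It equals $1$ near $K_k$ and $0$ near $F_k$, and it takes only these two values outside a small neighbourhood of $Z_k$. If $K_k$ is empty, we put $\sigma_k=0$.

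\subsection{Orbits which stay near $Q$}

For a relatively compact open neighbourhood $U$ of $Q$ in $M$ and a map $g$, put
\[A=\{y:\ g^ny\in U\text{ for all }n\ge0\},\]
\[A_k=A_k(g)=\{y\in A:\text{ the orbit of $y$ meets $V_k$ but not $V_{k+1}$}\}.\]
Note that $A_k(f)\cap Q=X_k\cap Q$. Even for $g=f$, the set $A$ may contain branches of preimages of $N$ which are not in $N$. We do not claim that it is locally closed.

\begin{prop}\label{cont}
There is $m\ge1$ such that, for $U$ small and $g$ close to $f$ (depending on $U$), the following hold.
\begin{enumerate}[(1)]
\item The $A_k$ partition $A$, and $A_{\le k}$ is closed in $A$. Each $A_k$ is a $C^s$ submanifold of dimension $k$, preserved and $s$ times normally expanded by $g$. The tangent spaces $E(y)$ satisfy $\liminf E(y_i)\supset E(x)$ whenever $y_i\to x$ in $A$.
\item $A_k$ has an open neighbourhood $\Omega_k$ in $A\setminus A_{<k}$ with a continuous function $\tau_k:\Omega_k\to(1,\infty]$, infinite exactly on $A_k$. Elsewhere $\tau_k$ is locally the restriction of a $C^1$ function on $M$. If $y_i\in\Omega_k\setminus A_k$ tends to $x\in A_k$, then
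\[\liminf\,(E(y_i)\cap\ker d\tau_k)\supset E(x).\]
If $\tau_k(y)\in\frac12+\Z$, then $d\tau_k|E(y)\ne0$.
\item $\tau_k\circ g^m=\tau_k-1$ near $A_k$, and also on $V_k\cap\{\tau_k>2\}$. If $y\in V_k$ and $\tau_k(y)>n$, then $y,\dots,g^{mn}y$ are within $\eta$ of $K_k$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the itineraries.} For $U$ small, $U\cap V_k$ is close to $C_k$. All large iterates of $f$ send a given compact subset of $C_k\setminus K_k$ into $V_{k+1}$. By continuity there is $m$ such that, for $U$ small and $g$ close to $f$:
\begin{itemize}
\item[$(\alpha)$] $g(U)\subset V_0$ and $g(U\cap V_k)\subset V_k$;
\item[$(\beta)$] if $y\in A\cap V_k$ and $\sigma_k(y)<1$, then $g^my\in V_{k+1}$;
\item[$(\gamma)$] if $y\in A\cap V_{k+1}$, or if $y\in A\cap V_k$ and $d(y,K_k)\ge\eta$, then $\sigma_k$ vanishes near every $g^ny$, $n\ge0$.
\end{itemize}
By $(\alpha)$, the $A_k$ are invariant and partition $A$, and $A_{\le k}$ is closed in $A$. Along an orbit in $A_k\cap V_k$ we have $\sigma_k=1$ by $(\beta)$, hence $d(\cdot,K_k)<\eta$ by $(\gamma)$. So this orbit lies in $P_k^g$. Conversely, $g(P_k^g)\subset P_k^g\cap U$ and $P_k^g\cap V_{k+1}=\emptyset$. Therefore
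\begin{equation}\label{core}
A_k\cap V_k=P_k^g\cap U\cap V_k .
\end{equation}
For $y\in A_k$, put $E(y)=(T_yg^n)^{-1}TP_k^g$ with $n$ large. This does not depend on $n$, because $Tg$ is bijective on the normal spaces of $P_k^g$. We have $E(y)=(T_yg)^{-1}E(gy)$.

\emph{Step 2: uniform semicontinuity.} Let $U_i$ shrink to $Q$ and let $g_i\to f$, with Step 1 valid for each pair $(U_i,g_i)$. Let $y_i$ belong to the corresponding set $A$, with $y_i\to x\in Q$. We claim that
\begin{equation}\label{unif}
\liminf E(y_i)\supset T_x .
\end{equation}
We argue by decreasing induction on the index $k$ with $x\in X_k$, passing freely to subsequences. By normal expansion, $T_xf^n$ is transverse to $T_{f^nx}$, whose preimage is $T_x$. So we may replace $x$ and $y_i$ by a fixed iterate, and assume $x\in K_k\cap V_k$. If $y_i\in P_k^{g_i}$, the claim is clear.

Otherwise the orbit of $y_i$ leaves the $\eta$-neighbourhood of $K_k$. Let $z_i=g_i^{n_i}y_i$ be the last point before the first exit. Then $n_i\to\infty$, and $z_i\to z\in C_k$ with $d(z,K_k)\le\eta\le d(fz,K_k)$. So $z$ lies in a stratum of dimension greater than $k$. The space $T_z$ contains a plane of $\cC_k$, and by induction so does $E(z_i)$ for $i$ large. Lemma \ref{local}(iii) now gives \eqref{unif}.

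By \eqref{unif}, \eqref{zone} and compactness, the following hold for $U$ small, $g$ close to $f$ and all $y\in A$:
\begin{itemize}
\item[(T1)] $T_yg$ is transverse to $E(gy)$;
\item[(T2)] if $d(y,K_k)\le\eta$, then $E(y)$ contains a plane of $\cC_k$;
\item[(T3)] if $y\in V_k$ and $0<\sigma_k(y)<1$, then $d\sigma_k|E(y)\ne0$, and $E(y)\cap\ker d\sigma_k$ contains a plane of $\cC_k$.
\end{itemize}

\emph{Step 3: proof of (1).} If $y\in A_k$ and $g^ny\in V_k$, then by \eqref{core} the set $A_k$ coincides near $y$ with $g^{-n}(P_k^g)$. By (T1), this is a $C^s$ submanifold of dimension $k$ with tangent space $E(y)$, and $Tg^n$ is bijective on normal spaces. So the normal expansion of $P_k^g$ gives that of $A_k$ with a locally uniform constant, hence with a continuous one.

Let $y_i\to x\in A_k$ with $y_i\notin A_k$. By (T1) we may assume $x\in V_k$. The orbit of $y_i$ leaves the $\eta$-neighbourhood of $K_k$, at a time which tends to infinity. Apply (T2) just before this time, then Lemma \ref{local}(iii). This gives $\liminf E(y_i)\supset E(x)$.

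\emph{Step 4: proof of (2) and (3).} On $A\cap V_k$ put
\[S(y)=\sum_{n\ge0}\sigma_k(g^{mn}y).\]
On $A_k$ all the terms equal $1$. Elsewhere, by $(\beta)$ and $(\gamma)$, they have the form $1,\dots,1,c,0,0,\dots$, and the sum is locally finite. So $S$ is continuous, and $S=1+S\circ g^m$ where $S>1$. Let $\Omega_k$ be the set of $y\in A$ such that $g^{mn}y\in V_k$ and $S(g^{mn}y)>1$ for some $n$. Put $\tau_k(y)=n+S(g^{mn}y)$, which does not depend on this $n$. Then (3) follows from the definition and $(\gamma)$.

By (T1), it is enough to prove the two assertions on $d\tau_k$ in $V_k$, where $\tau_k=S$. A term equal to $0$ or $1$ has zero differential. If all the terms at $y$ are of this kind, then $dS|E(y)=0$ and (1) gives the limit condition.

Otherwise $dS=d\sigma_k\circ Tg^{mn}$ for the single $n$ such that $z=g^{mn}y$ has $0<\sigma_k(z)<1$. By $(\gamma)$, the orbit from $y$ to $z$ stays within $\eta$ of $K_k$. Let $\Pi$ be the plane given by (T3) at $z$. Its preimage lies in $E(y)\cap\ker dS$. As $y\to x\in A_k$ we have $n\to\infty$, so this preimage tends to $E(x)$ by Lemma \ref{local}(iii). Finally, $Tg^{mn}$ is transverse to $\Pi$ by Lemma \ref{local}(ii). Hence $Tg^{mn}E(y)+\Pi=E(z)$, and $dS|E(y)\ne0$ by (T3).
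\end{proof}

\subsection{A stratified vector field}

It is enough to prove that every sequence $g_i\to f$ has a subsequence admitting continuations as in Theorem \ref{main}, whose embeddings tend to the inclusion.

Let $b_i$ be smooth bump functions on $S^1=\R/\Z$, with disjoint supports shrinking to $0$ and with $b_i(2^{-i})=1$. Let $\phi$ be a smooth cut-off function on $M$ with compact support, equal to $1$ near $Q$. Put
\[f_t(x)=\exp_{f(x)}\Big(\phi(x)\sum_ib_i(t)\exp_{f(x)}^{-1}g_i(x)\Big),\qquad G(x,t)=(f_t(x),t).\]
After passing to a fast subsequence, $G$ is of class $C^s$ and as close to $f\times\mathrm{id}$ as we wish. We have $f_0=f$, and $f_{2^{-i}}=g_i$ on a fixed neighbourhood of $Q$.

The map $f\times\mathrm{id}$ and the stratification $\Sigma\times S^1$ satisfy the hypotheses of the theorem. For $C_k,P_k,V_k,U$ we take the products with $S^1$ of the previous sets, and we keep the same names and indices. Choose $U$ and then the subsequence so that Proposition \ref{cont} applies to $G$ and to every $f_t$. For $G$ it gives $\cA=\bigcup\cA_k$, together with $E$, $\Omega_k$, $\tau_k$ and $m$. The slice of $\cA_k$ at $t$ is $A_k(f_t)$. By \eqref{unif} we may assume that $dt|E(z)\ne0$ for all $z\in\cA$.

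Give each $\cA_k$ a $C^\infty$ structure compatible with its $C^s$ structure \cite[Ch.~2]{Hi}. This avoids any loss of derivatives. To compare vectors, embed $M\times S^1$ in a Euclidean space.

\begin{lemm}\label{field}
There is a continuous vector field $\xi$ on $\cA$, tangent to and smooth on each $\cA_k$, with $dt(\xi)>0$, such that each $\cA_k$ has a neighbourhood $W_k\subset\Omega_k$ with
\begin{equation}\label{slow}
|d\tau_k(\xi)|<dt(\xi)\quad\text{on }W_k\setminus\cA_k .
\end{equation}
\end{lemm}

\begin{proof}
Start with any choice of $v(z)\in E(z)$ with $dt(v)>0$. Suppose inductively that $v$ is continuous at every point of $\cA_{<k}$ and smooth on its strata. Suppose also that for $j<k$ it satisfies \eqref{slow} with a neighbourhood $W_j$ which is closed in $\cA\setminus\cA_{<j}$.

Call a vector of $E(z)$, for $z\notin\cA_{<k}$, \emph{admissible} if $dt$ is positive on it and it satisfies \eqref{slow} for each $j<k$ with $z\in W_j$. This condition is convex. It is also open among vectors tangent to the strata, since the $W_j$ are closed. Put $\delta(z)=\min(1,d(z,\cA_{<k}))$.

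For each $z\in\cA_k$, extend $v(z)$ to a smooth admissible field on a neighbourhood of $z$ in $\cA_k$ of radius less than $\delta(z)/2$, staying within $\delta(z)$ of $v(z)$. A partition of unity gives a smooth admissible field $\xi$ on $\cA_k$.

For $z\in\Omega_k\setminus\cA_k$, choose $z'\in\cA_k$ with $d(z,z')\le2d(z,\cA_k)$. Let $v'(z)$ be the orthogonal projection of $\xi(z')$ on $E(z)\cap\ker d\tau_k$. By Proposition \ref{cont}(2), $v'(z)\to\xi(x)$ as $z\to x\in\cA_k$. So $\cA_k$ has a neighbourhood $W_k\subset\Omega_k$, closed in $\cA\setminus\cA_{<k}$, on which $v'(z)$ is admissible and both $d(z,z')$ and $|v'(z)-\xi(z')|$ are less than $\delta(z)$.

Replace $v$ by $\xi$ on $\cA_k$ and by $v'$ on $W_k\setminus\cA_k$. The new field is continuous at the points of $\cA_k$ and satisfies \eqref{slow} for $j\le k$. Its value at $z$ is within $O(\delta(z))$ of a convex combination of old values, taken within $O(\delta(z))$ of $z$. So it is still continuous at the points of $\cA_{<k}$.
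\end{proof}

\subsection{Integration of the vector field}

Put $\zeta=\xi/dt(\xi)$. A \emph{trajectory} is a $C^1$ curve $\gamma$ contained in $\cA$ with $\gamma'=\zeta\circ\gamma$.

A trajectory stays in one stratum. Indeed, let $k$ be least such that it meets $\cA_k$. The times spent in $\cA_k$ form a closed set. If this set were not everything, $\tau_k\circ\gamma$ would tend to infinity at an end of a complementary interval, while its derivative is bounded there by \eqref{slow}. So trajectories are reparametrised orbits of a smooth field. They are unique, and within a stratum they depend in a $C^s$ way on time and on the initial point.

Fix a compact neighbourhood $U_0\subset U$ of $Q\times S^1$. Call a point \emph{safe} if its whole $G$-orbit lies in $U_0$. The safe points form a compact subset of $\cA$. We identify $Q$ with $Q\times\{0\}$.

Suppose that the trajectories $\Phi(y,t)$ from the points $y$ of a compact set $C\subset Q$ exist and are safe for $t\in[0,T]$, with $T<1$. By Ascoli's theorem and uniqueness, $\Phi$ is continuous and injective on $C\times[0,T]$. With interior and frontier taken in $N$, we have:
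\begin{itemize}
\item[$(*)$] A path in $\cA_l\cap\{0\le t\le T\}$ which starts in $\inte C$ and avoids $\Phi(\partial C\times[0,T])$ stays in $\Phi((X_l\cap\inte C)\times[0,T])$.
\end{itemize}
To see this, note that $X_l\cap\inte C$ is open in $A_l(f)$, since they have the same dimension. So the last set in $(*)$ is open in $\cA_l\cap\{0\le t\le T\}$. The path meets it exactly when it meets the compact set $\Phi(C\times[0,T])$, and $(*)$ follows by connectedness.

\begin{lemm}\label{complete}
There is $T>0$ such that the trajectories from all points of $Q$ exist and are safe on $[0,T]$.
\end{lemm}

\begin{proof}
By compactness it is enough to prove this near each $x\in Q\cap X_k$. We use decreasing induction on $k$, and we shrink $T$ several times.

There are $R>2$ and $T>0$ such that
\begin{equation}\label{deep}
z\in\Omega_k\cap V_k,\quad t(z)\in[0,T],\quad\tau_k(z)\ge R\quad\Longrightarrow\quad Gz,\dots,G^mz\in U_0 .
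\end{equation}
Indeed, by Proposition \ref{cont}(3), a limit of such points as $R\to\infty$ and $T\to0$ has its $f$-orbit within $\eta$ of $K_k$. So it lies in $P_k$, and its images lie in $Q$.

Let $\mathcal S$ be the closure in $M\times S^1$ of $\{z\in\Omega_k\cap V_k:\tau_k(z)\le R+3\}$. The compact set $\mathcal S\cap Q$ lies in $\inte C_k$. It avoids $K_k$, where $\tau_k$ is continuous and infinite. So it has a compact neighbourhood $C\subset Q\setminus N_k$ in $N$. By induction, for $T$ small, $\Phi$ is defined and safe on $C\times[0,T]$, and $\Phi(\partial C\times[0,T])$ avoids $\mathcal S$.

Choose $n_0$ with $G^{mn_0}x\in V_k$. Let $O\subset W_k$ be a small ball of $\cA$ around $x$, on which $\zeta$ is bounded and
\[G^jO\subset U_0\ \ (0\le j\le mn_0),\qquad G^{mn_0}O\subset \Omega_k\cap V_k,\qquad\tau_k\circ G^{mn_0}=\tau_k-n_0>R+1 .\]
For $T$ small and $y\in Q$ near $x$, a trajectory $\gamma$ from $y$ defined on $[0,T')$, with $T'\le T$, stays in $O$. We show that it is safe.

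If $y\in X_k$, this follows from \eqref{deep}. Otherwise $\tau_k\circ\gamma$ is finite and varies by less than $1$, by \eqref{slow}. Take $n\ge n_0$ with $\tau_k(y)-n\in[R+1,R+2)$. By \eqref{deep} and Proposition \ref{cont}(3), the paths $G^j\gamma$ lie in $U_0$ for $j\le mn$, and $G^{mn}\gamma$ lies in $\mathcal S$. This last path lies in one stratum and starts in $\mathcal S\cap Q\subset\inte C$. By $(*)$ it consists of safe points. Hence $\gamma$ is safe.

So $\gamma$ has a limit in $\cA$ at time $T'$. This limit lies in the same stratum, and $\gamma$ extends beyond it. Thus $\gamma$ exists and is safe on $[0,T]$.
\end{proof}

\subsection{End of the proof}

Write $\Phi(y,t)=(h_t(y),t)$ on $Q\times[0,T]$. Each $h_t$ is continuous and injective on the compact set $Q$, so it is a topological embedding. It restricts to a $C^s$ diffeomorphism of $X_k\cap N'$ onto an open subset of $A_k(f_t)$. The map $\Phi$ is continuous, and it is $C^s$ on $(X_k\cap N')\times[0,T]$. So, as $t\to0$, $h_t$ tends to the inclusion uniformly, and in the $C^s$ topology on compact subsets of strata.

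Let $C\subset N'$ be a compact neighbourhood of $f(Q)$ in $N$. For $T$ small and all $y\in Q$, the path $t\mapsto G\Phi(y,t)$ avoids $\Phi(\partial C\times[0,T])$. By $(*)$, if $y\in X_l$, then $f_t(h_ty)=h_t(y_t)$ for a continuous path $y_t$ in $X_l\cap N'$ starting at $f(y)$. This path stays in the stratum of $y$. So $f_t$ preserves $h_t(\Sigma_{|N'})$.

Apply Proposition \ref{cont} to $f_t$. By (1), the stratification $h_t(\Sigma_{|N'})$ is $(a)$-regular and $s$ times normally expanded. By (2), it is weakly $(c)$-regular, with $\rho=e^{-\tau_k}$ and $r_i=e^{-i-1/2}$. Taking $t=2^{-i}$ gives the required continuations for $g_i$. \qed

\section{Questions and remarks}

By Theorem \ref{main}, the continuation in Theorem \ref{counter} is weakly $(c)$-regular. It is also the image of a $(c)$-regular stratification under a homeomorphism of $M$ which is smooth on the strata. So only the metric part of Bekka's condition is lost.

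\paragraph{Questions}
\begin{itemize}
\item The example needs $\mu<\lambda<\mu^2$, so it is once but not twice normally expanded. Does $(c)$-regularity persist for stratifications which are $s$ times normally expanded with $s\ge2$? We have not settled this.
\item The large stratum of the example has dimension $12$. What is the least dimension in which $(c)$-regularity can be lost?
\item We do not claim that weak $(c)$-regularity is necessary. Which normally expanded $(a)$-regular stratifications are persistent?
\end{itemize}

\begin{thebibliography}{HPS77}
\bibitem[Bar12]{Ba} A.~Bartels. On proofs of the Farrell--Jones conjecture. arXiv:1210.1044.
\bibitem[Bas68]{Bass} H.~Bass. \emph{Algebraic $K$-theory}. Benjamin, 1968.
\bibitem[Bek91]{Bek} K.~Bekka. C-r\'egularit\'e et trivialit\'e topologique. In \emph{Singularity theory and its applications, Part I}, Lecture Notes in Math. 1462, 42--62. Springer, 1991.
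\bibitem[Ber07]{B1} P.~Berger. Persistence of stratification of normally expanded laminations. arXiv:0710.5181; \emph{M\'em. Soc. Math. Fr.} 134, 2013.
\bibitem[Ber11]{B2} P.~Berger. Persistance des sous-vari\'et\'es \`a bord et \`a coins normalement dilat\'ees. \emph{Ann. Inst. Fourier} 61:79--104, 2011. arXiv:0803.3431.
\bibitem[Far71]{Fa} F.~T.~Farrell. The obstruction to fibering a manifold over a circle. \emph{Indiana Univ. Math. J.} 21:315--346, 1971.
\bibitem[FH78]{FH} F.~T.~Farrell and W.~C.~Hsiang. The topological-Euclidean space form problem. \emph{Invent. Math.} 45:181--192, 1978.
\bibitem[Hir76]{Hi} M.~W.~Hirsch. \emph{Differential topology}. Springer, 1976.
\bibitem[HPS77]{HPS} M.~W.~Hirsch, C.~C.~Pugh and M.~Shub. \emph{Invariant manifolds}. Lecture Notes in Math. 583. Springer, 1977.
\bibitem[Mil66]{Mi} J.~Milnor. Whitehead torsion. \emph{Bull. Amer. Math. Soc.} 72:358--426, 1966.
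\bibitem[Ran92]{Ra} A.~Ranicki. \emph{Lower $K$- and $L$-theory}. Cambridge University Press, 1992.
\bibitem[Sta65]{St} J.~Stallings. On infinite processes leading to differentiability in the complement of a point. In \emph{Differential and Combinatorial Topology}, 245--254. Princeton University Press, 1965.
\bibitem[Wal82]{Wa} F.~Waldhausen. Algebraic $K$-theory of spaces, a manifold approach. In \emph{Current trends in algebraic topology, Part 1}, 141--184. Amer. Math. Soc., 1982.
\bibitem[Wei09]{We} C.~Weibel. $NK_0$ and $NK_1$ of the groups $C_4$ and $D_4$. \emph{Comment. Math. Helv.} 84:339--349, 2009.
\end{thebibliography}

\end{document}
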